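\documentclass[10pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\newtheorem{assum}[theo]{Assumptions}
\theoremstyle{definition}
\newtheorem{rems}[theo]{Remarks}

\title[Compressions and cosine functions]{Compressions of operator matrices and cosine operator functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Mugnolo's characterization of well-posedness for abstract wave equations with dynamical boundary conditions. It rests on one elementary fact: a complemented subspace contained in the domain of a closed operator has no influence on the generator property. Both cases of the characterization follow from a single computation, and the only perturbation result needed is the bounded perturbation theorem for semigroups.
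\end{abstract}

\maketitle

\section{Introduction}

Cosine operator functions play for undamped second order Cauchy problems the role that semigroups play for first order ones, cf.~\cite[\S~3.14]{ABHN01}. They also govern wave equations whose boundary values obey an evolution equation of their own. Building on the first order theory of~\cite{CENN03} and~\cite{KMN03}, Mugnolo studied in~\cite{Mu06a} the abstract problem
\begin{equation}\tag{AIBVP$_2$}
\left\{
\begin{array}{rcll}
\ddot u(t)&=&Au(t), &t\in\mathbb R,\\
\ddot x(t)&=&Bu(t)+\tilde Bx(t), &t\in\mathbb R,\\
x(t)&=&Lu(t), &t\in\mathbb R,
\end{array}
\right.
\end{equation}
with prescribed initial positions and velocities. Here $u$ takes values in a Banach space $X$ and $x$ in a Banach space $\partial X$. The question is whether
\begin{equation}\label{matrix}
\mathcal A:=\begin{pmatrix}A&0\\ B&\tilde B\end{pmatrix},\qquad
D(\mathcal A):=\{(u,x)\in D(A)\times\partial X: Lu=x\},
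\end{equation}
generates a cosine operator function on $\mathcal X:=X\times\partial X$, and with which phase space.

\bigskip
The main result of~\cite{Mu06a} answers this in terms of the restriction $A_0$ of $A$ to $\ker(L)$ and a space $Y$ between $D(A)$ and $X$. It has two parts. By~\cite[Thm.~4.1]{Mu06a}, $\mathcal A$ is a generator with phase space $(Y\times\partial X)\times\mathcal X$ exactly when $A_0$ is one with phase space $Y\times X$. If $L$ is bounded on $Y$, then~\cite[Thm.~5.3]{Mu06a} gives a similar equivalence. There the graph of $L$ replaces $Y\times\partial X$, and $A_0$ is perturbed to $A_0-D^A_\lambda B$, where $D^A_\lambda$ is a Dirichlet operator.

The original proof factorises $\mathcal A-\lambda$ and passes to a similar matrix with diagonal domain. It then removes the unwanted entries by a perturbation lemma for cosine operator functions, which is derived from a theorem of Desch and Schappacher (\cite{DS84}). The second part needs an additional isomorphism lemma. The same route is taken in~\cite[\S~5]{Mu06b}. The work closest to ours is~\cite[\S\S~3--4]{Mu11}, which allows damping and argues on the phase space. It computes a $4\times4$ similarity transformation for each of the two cases, and concludes by the Desch--Schappacher theorem and by Nagel's results on triangular matrices (\cite[\S~3]{Na89}), respectively.

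\bigskip
Our aim is to show that these computations and these theorems can be dispensed with. The states with vanishing boundary position and boundary velocity form a subspace of the phase space, and this subspace has a complement lying \emph{inside the domain} of the first order operator. Such a complement can always be discarded. It then remains to apply the operator to one vector and to project the result. The two parts of Mugnolo's result correspond to two choices of the complement, and further choices yield phase spaces covered by neither part.

\bigskip
We credit the ingredients as follows. Dirichlet operators go back to Greiner (\cite{Gr87}). The projections we use in the two cases are contained in the transformations of~\cite{Mu11}. Written in block form, our Lemma~\ref{compress} could be deduced from~\cite{DS84} or~\cite[\S~3]{Na89}; we prove it directly by one identity between $2\times2$ matrices. The triangular factor in that identity is familiar from Schur-type factorisations, cf.~\cite[Lemma~3.10]{Mu06c}, and the idea of making a perturbation bounded by a similarity is classical, cf.~\cite[\S~3.5]{ABHN01}. Our contribution is the reduction of the whole result to this lemma.

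Section~2 contains the lemma and Section~3 the main theorem. In Section~4 we read off the two theorems of~\cite{Mu06a}, and in Section~5 we discuss an example of mixed type.

\section{General results on semigroups and cosine operator functions}

Besides the closed graph theorem we use the following textbook facts on strongly continuous semigroups, cf.~\cite[\S\S~II.1--II.3 and Thm.~III.1.3]{EN00}.
\begin{itemize}
\item[(S1)] A generator $M$ is closed and densely defined, and $\mu-M$ is bijective for all large real $\mu$.
\item[(S2)] If $M$ is a generator, then so are $UMU^{-1}$ for every isomorphism $U$ and $M+J$ for every bounded operator $J$.
\item[(S3)] An operator $M_0$ is a generator on $E_0$ if and only if $\operatorname{diag}(M_0,0)$ is a generator on $E_0\times Z$, where $Z$ is any Banach space.
\end{itemize}

\begin{lemma}\label{compress}
Let $M$ be a closed operator on a Banach space $E$. Assume that $E=E_0\oplus Z$ with closed subspaces $E_0$ and $Z$, and that $Z\subset D(M)$. Let $\pi$ be the projection onto $E_0$ along $Z$. Then $M$ generates a strongly continuous semigroup on $E$ if and only if its \emph{compression}
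$$M_0v:=\pi Mv,\qquad D(M_0):=D(M)\cap E_0,$$
generates a strongly continuous semigroup on $E_0$.
\end{lemma}

\begin{proof}
By the closed graph theorem $\pi$ and $M(I-\pi)$ are bounded. Subtracting $M(I-\pi)$ from $M$ affects neither its closedness, nor its generator property, nor $M_0$. Hence we may assume that $M$ vanishes on $Z$, that is,
$$M=\begin{pmatrix}M_0&0\\ H&0\end{pmatrix},\qquad D(M)=D(M_0)\times Z,$$
with $Hv:=(I-\pi)Mv$. For $\mu>0$ this triangular form shows that $\mu-M$ is bijective if and only if $\mu-M_0$ is. In proving either implication we can therefore, by (S1), fix a $\mu>0$ for which both are bijective.

Since $M$ is closed, $\mu(\mu-M)^{-1}$ is bounded, and so is its lower-left entry $P:=H(\mu-M_0)^{-1}$. As $H+PM_0=\mu P$ on $D(M_0)$, we obtain
$$\begin{pmatrix}I&0\\ P&I\end{pmatrix}
\begin{pmatrix}M_0&0\\ H&0\end{pmatrix}
\begin{pmatrix}I&0\\ -P&I\end{pmatrix}
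=\begin{pmatrix}M_0&0\\ 0&0\end{pmatrix}+\begin{pmatrix}0&0\\ \mu P&0\end{pmatrix}.$$
The outer factors on the left are mutually inverse isomorphisms that leave $D(M_0)\times Z$ invariant, and the last summand is bounded. Now apply (S2) and (S3).
\end{proof}

Phase spaces are defined through a theorem of Kisy\'nski (\cite{Ki72}, \cite[Thm.~3.14.11]{ABHN01}). Let $K$ be an operator on a Banach space $E$, and let $F\hookrightarrow E$ be a continuously imbedded Banach space containing $D(K)$. The \emph{reduction matrix} of $K$ on $F\times E$ is
$$\mathbf K:=\begin{pmatrix}0&I\\ K&0\end{pmatrix},\qquad D(\mathbf K):=D(K)\times F.$$
The theorem states that $K$ generates a cosine operator function if and only if $\mathbf K$ generates a strongly continuous semigroup for some such $F$, and that $F$ is then unique.\footnote{One often requires in addition that $K$ be closed and that $D(K)\subset F\subset E$ be dense, continuous imbeddings, where $D(K)$ carries the graph norm. This is automatic if $\mathbf K$ is a generator. Indeed, $D(K)\times F$ is then dense in $F\times E$, and for large $\mu$ the upper-right entry of $(\mu-\mathbf K)^{-1}$ is an inverse of $\mu^2-K$ that is bounded from $E$ to $F$.}

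\begin{defi}\label{phase}
If $\mathbf K$ generates a strongly continuous semigroup on $F\times E$, we say that $K$ \emph{generates a cosine operator function with phase space} $F\times E$, and call $F$ its \emph{Kisy\'nski space}.
\end{defi}

This is the terminology of~\cite{Mu06a}, and nothing else about cosine operator functions enters our proof.

\section{General framework and main result}

Throughout we work under the standing hypotheses of~\cite[\S~3]{Mu06a}.

\begin{assum}\label{ass}
\leavevmode
\begin{enumerate}
\item $X$, $Y$, $\partial X$ are Banach spaces, and $D(A)\subset Y\hookrightarrow X$.
\item $A:D(A)\to X$ and $L:D(A)\to\partial X$ are linear, and $L$ is onto.
\item The restriction $A_0$ of $A$ to $\ker(L)$ is closed and densely defined, and $\rho(A_0)\neq\emptyset$.
\item $\binom AL$ is closed from $X$ to $X\times\partial X$. Equivalently, the norm $\|u\|+\|Au\|+\|Lu\|$ makes $D(A)$ a Banach space, denoted by $[D(A)_L]$.
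\item $B\in\mathcal L([D(A)_L],\partial X)$ and $\tilde B\in\mathcal L(\partial X)$.
\end{enumerate}
\end{assum}

We note two consequences. First, the matrix $\mathcal A$ in~\eqref{matrix} is closed. Indeed, if $(u_n,Lu_n)$ and $\mathcal A(u_n,Lu_n)$ converge in $\mathcal X$, then $(u_n)$ converges in $[D(A)_L]$, and $A$, $L$, $B$ are continuous on this space.

Second, for $\lambda\in\rho(A_0)$ the bounded operator $\binom{\lambda-A}{L}:[D(A)_L]\to\mathcal X$ is bijective, because $L$ is onto and $\lambda-A$ maps $\ker(L)$ bijectively onto $X$. Its inverse is thus bounded. The \emph{Dirichlet operator} $D^A_\lambda$ sends $x\in\partial X$ to the preimage of $(0,x)$. We only need that
\begin{equation}\label{dir}
D^A_\lambda\in\mathcal L(\partial X,X)\qquad\hbox{and}\qquad (D^A_\lambda x,x)\in D(\mathcal A)\quad\hbox{for all }x\in\partial X.
\end{equation}

\begin{theo}\label{main}
Let $F\hookrightarrow X$ be a Banach space and let $T\in\mathcal L(\partial X,X)$. Assume that the Banach space
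$$\mathcal F:=\{(u,x)\in\mathcal X: u-Tx\in F\},\qquad \|(u,x)\|_{\mathcal F}:=\|u-Tx\|_F+\|x\|,$$
contains $D(\mathcal A)$. Then $\mathcal A$ generates a cosine operator function with phase space $\mathcal F\times\mathcal X$ if and only if $A_0-TB$, with domain $D(A_0)$, generates a cosine operator function with phase space $F\times X$.
\end{theo}

\begin{proof}
The reduction matrix $\mathbf A$ of $\mathcal A$ on $E:=\mathcal F\times\mathcal X$ is closed, since $\mathcal A$ is closed and $\mathcal F\hookrightarrow\mathcal X$. Write the elements of $E$ as $(u,x;v,y)$, fix $\lambda\in\rho(A_0)$, and set
$$E_0:=\{(u,0;v,0):u\in F,\ v\in X\},\qquad
Z:=\{(D^A_\lambda x,x;Ty,y):x,y\in\partial X\}.$$
We identify $E_0$ with $F\times X$. By~\eqref{dir} we have $Z\subset D(\mathcal A)\times\mathcal F=D(\mathbf A)$. Both subspaces are closed in $E$: the first is given by $x=y=0$, and the second is closed even in $\mathcal X\times\mathcal X$. Each element of $E$ has the same $x$ and $y$ as exactly one element of $Z$. Hence $E=E_0\oplus Z$, with projection
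$$\pi(u,x;v,y)=(u-D^A_\lambda x,0;v-Ty,0).$$
A vector $(u,0;v,0)\in E_0$ lies in $D(\mathbf A)$ if and only if $u\in D(A_0)$ and $v\in F$, and then
$$\pi\mathbf A(u,0;v,0)=\pi(v,0;A_0u,Bu)=(v,0;A_0u-TBu,0).$$
Since $D(\mathcal A)\subset\mathcal F$ implies $D(A_0)\subset F$, this says that the compression of $\mathbf A$ is the reduction matrix of $A_0-TB$ on $F\times X$. Lemma~\ref{compress} completes the proof.
\end{proof}

\section{The cases $L\notin\mathcal L(Y,\partial X)$ and $L\in\mathcal L(Y,\partial X)$}

The first case requires no hypothesis on $L$ beyond the Assumptions~\ref{ass}.

\begin{cor}[{\cite[Thm.~4.1]{Mu06a}}]\label{first}
The matrix $\mathcal A$ generates a cosine operator function with phase space $(Y\times\partial X)\times\mathcal X$ if and only if $A_0$ generates a cosine operator function with phase space $Y\times X$.
\end{cor}

\begin{proof}
Take $F:=Y$ and $T:=0$ in Theorem~\ref{main}. Then $\mathcal F=Y\times\partial X\supset D(\mathcal A)$.
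\end{proof}

\begin{cor}[{\cite[Thm.~5.3]{Mu06a}}]\label{second}
Assume that $L$ has an extension $L\in\mathcal L(Y,\partial X)$ whose kernel is a Banach space $V\hookrightarrow Y$, and consider the closed subspace
$$\mathcal V:=\{(u,x)\in Y\times\partial X:Lu=x\}$$
of $Y\times\partial X$. Let $\lambda\in\rho(A_0)$ be arbitrary. Then $\mathcal A$ generates a cosine operator function with phase space $\mathcal V\times\mathcal X$ if and only if $A_0-D^A_\lambda B$ generates a cosine operator function with phase space $V\times X$.
\end{cor}

\begin{proof}
Take $F:=V$ and $T:=D^A_\lambda$ in Theorem~\ref{main}. Since $Tx\in Y$ and $LTx=x$, we have $u-Tx\in V$ if and only if $u\in Y$ and $Lu=x$. Thus $\mathcal F=\mathcal V\supset D(\mathcal A)$. The norms of $\mathcal F$ and $\mathcal V$ are equivalent by the closed graph theorem, as both are complete and stronger than the norm of $\mathcal X$.
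\end{proof}

\begin{rems}
1. The last proof shows that $D^A_\lambda$ may be replaced in Corollary~\ref{second} by any $T\in\mathcal L(\partial X,Y)$ with $LT=I$. No boundary value problem needs to be solved in order to write down the perturbation $TB$.

2. The choice of $T$ explains the difference between the two cases. The complement $Z$ must lie in $D(\mathbf A)$. This forces us to lift a boundary position into $D(\mathcal A)$, but a boundary velocity only into the Kisy\'nski space. In Corollary~\ref{first} that space contains $(0,y)$, so no lifting is needed and $B$ drops out.

3. The first order theorem of~\cite{KMN03}, cf.~\cite[Lemma~3.7]{Mu06a}, follows in the same way. Apply Lemma~\ref{compress} to $\mathcal A$ itself, with $E_0:=X\times\{0\}$ and $Z:=\{(D^A_\lambda x,x):x\in\partial X\}$. The compression is $A_0-D^A_\lambda B$, so this operator generates a strongly continuous semigroup if and only if $\mathcal A$ does.
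\end{rems}

\section{An application}

Theorem~\ref{main} also applies when one component of $L$ is bounded on $Y$ and another is not. We consider a string whose boundary variables are the displacement at one end and the slope at the other.

\begin{prop}
Let $X:=L^2(0,1)$, $Y:=H^1(0,1)$, $\partial X:=\mathbb C^2$, and
$$Au:=u'',\qquad Lu:=(u(0),u'(1)),\qquad Bu:=(B_0u,B_1u)$$
for $u\in D(A):=H^2(0,1)$, where $B_0$ and $B_1$ are bounded linear functionals on $H^1(0,1)$ and $H^2(0,1)$, respectively. Then for every $2\times2$ matrix $\tilde B$ the operator $\mathcal A$ generates a cosine operator function with Kisy\'nski space
$$\{(u,x_0,x_1)\in H^1(0,1)\times\mathbb C^2:u(0)=x_0\}.$$
\end{prop}

\begin{proof}
The norm of $[D(A)_L]$ is equivalent to that of $H^2(0,1)$, the operator $L$ is onto, and $A_0$ is the self-adjoint second derivative with boundary conditions $u(0)=u'(1)=0$. Hence the Assumptions~\ref{ass} hold. Let $F:=\{u\in H^1(0,1):u(0)=0\}$ with the norm $\|u'\|_{L^2}$, and let $T(x_0,x_1)$ be the constant function $x_0$. Then $\mathcal F$ is the space in the statement, and it contains $D(\mathcal A)$.

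The reduction matrix of $A_0$ is skew-adjoint on $F\times X$, hence a generator by Stone's theorem. Since $TBu$ is the constant function $B_0u$, the operator $TB$ extends to a bounded operator from $F$ to $X$. By (S2) the reduction matrix of $A_0-TB$ is a generator as well, and Theorem~\ref{main} applies.
\end{proof}

In this Kisy\'nski space $x_0$ is determined by $u$ while $x_1$ is free, so it has neither of the two forms occurring in Section~4.

\end{document}
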